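# Dimension breaking for water waves with weak surface tension: a short variational proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves, Sun and Wahlén proved that periodically modulated solitary waves bifurcate from the Iooss–Kirchgässner line solitary waves, and that the line waves are transversely linearly unstable. We give a short proof of both results, including the $O(\varepsilon)$ estimate for the scaled transverse wave number. The wave number is obtained by minimising a Rayleigh quotient, and the bifurcating branch from the implicit function theorem. Only the leading term of the line wave is used, and only one interaction coefficient is computed.

## 1. Introduction

### 1.1. The problem

Write $\nabla'=(\partial_x,\partial_z)$. In a moving frame and in dimensionless variables, the gravity–capillary water-wave problem is

$$
\begin{aligned}
&\Delta\phi=0 &&(0<Y<1+\eta),\\
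&\phi_Y=0 &&(Y=0),\\
&\phi_Y=\eta_t-\eta_x+\nabla'\eta\cdot\nabla'\phi &&(Y=1+\eta),\\
&\phi_t-\phi_x+\tfrac12|\nabla\phi|^2+\alpha\eta-\beta\,\nabla'\cdot\frac{\nabla'\eta}{\sqrt{1+|\nabla'\eta|^2}}=0 &&(Y=1+\eta).
\end{aligned}\tag{1}
$$

We flatten the domain by setting $\Phi(x,y,z,t)=\phi(x,y(1+\eta),z,t)$ for $0<y<1$. For a pair $u=(\eta,\Phi)$ we write
$$Ju=(\eta,\eta_x,\Phi_x,\Phi_y).$$

Fix a Bond number $\tau_0\in(0,1/3)$. As a function of $\mu^2$, the quantity $\mu\coth\mu=1+\sum_{n\ge1}2\mu^2/(\mu^2+n^2\pi^2)$ has negative second derivative. Let $\alpha_0+\beta\mu^2$ be its tangent with $\beta/\alpha_0=\tau_0$, touching at $\mu=\mu_0>0$. Then
$$g(\mu)=\alpha_0+\beta\mu^2-\mu\coth\mu$$
is positive except for double zeros at $\pm\mu_0$. We take $\alpha=\alpha_0+\varepsilon^2$ and introduce the positive constants
$$
\kappa=1-\frac1{\alpha_0},\qquad A_1=\frac{g''(\mu_0)}2,\qquad A_2=\frac{\coth\mu_0}{\mu_0},\qquad A_4=\frac{\mu_0\coth\mu_0}{2}+\frac{\mu_0^2}{4\alpha_0\sinh^2\mu_0}.
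$$
The numbering follows [8]. To a complex function $\zeta(X)$ we associate the wave packet
$$
p_\zeta=\operatorname{Re}\big(\zeta(\varepsilon x)e^{i\mu_0x}\mathbf e(y)\big),\qquad
\mathbf e=\Big(1,\ i\mu_0,\ \frac{\mu_0\cosh\mu_0y}{\sinh\mu_0},\ -\frac{i\mu_0\sinh\mu_0y}{\sinh\mu_0}\Big).
$$

The line solitary waves are given by the following classical result.

**Theorem A** (Iooss and Kirchgässner [10]; see also [4, 11]). *There is a constant $A_5>0$ with the following property. Let $\zeta^\star=\pm(2/A_5)^{1/2}\operatorname{sech}(X/\sqrt{A_1})$, with either sign. For small $\varepsilon>0$, problem (1) has a smooth, steady, $z$-independent solution $u^\star=(\eta^\star,\Phi^\star)$, with $\eta^\star$ even and $\Phi^\star$ odd in $x$. The function $p^\star=Ju^\star$ and its derivatives decay exponentially, and*
$$|p^\star-\varepsilon p_{\zeta^\star}|\le C\varepsilon^2e^{-c\varepsilon|x|}.\tag{2}$$

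Estimate (2) is the leading-order part of the expansion that [8, Appendix] takes from this existence theory.

The Davey–Stewartson system, linearised at $\zeta^\star$, gives the operator called $\mathcal B_{0,0}$ in [8]:
$$
\begin{pmatrix}\zeta\\ \psi\end{pmatrix}\mapsto
\begin{pmatrix}A_2^{-1}\big(\zeta-A_1\zeta''-(A_3+A_5)\zeta^{\star2}\zeta-A_3\zeta^{\star2}\bar\zeta+4A_4\zeta^\star\psi'\big)\\ -\kappa\psi''-2A_4(\zeta^\star\zeta_1)'\end{pmatrix}.
$$
Here $\zeta=\zeta_1+i\zeta_2$, the function $\psi$ is real, and $A_3=A_5-4A_4^2/\kappa$. This operator is self-adjoint for the squared $L^2$ norm $A_2\|\zeta\|^2+2\|\psi\|^2$. The number $-k_0^2$ of [8] is the bottom of its spectrum:
$$
-k_0^2=\inf_{0\neq(\zeta,\psi)\in H^1}\frac{T_0(\zeta)+2\kappa\|\psi'+2A_4\kappa^{-1}\zeta^\star\zeta_1\|^2}{A_2\|\zeta\|^2+2\|\psi\|^2},\tag{3}
$$
where
$$T_0(\zeta)=\int_{\mathbb R}\Big(A_1|\zeta'|^2+|\zeta|^2-A_5\zeta^{\star2}(3\zeta_1^2+\zeta_2^2)\Big)\,dX.$$
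We check in Section 2 that the infimum is negative, and we take $k_0>0$.

**Theorem 1.** *For each sufficiently small $\varepsilon>0$ there are a number $k_\varepsilon=k_0+O(\varepsilon)$ and a pair $w_\varepsilon=(h_\varepsilon(x),\varphi_\varepsilon(x,y))$, with $h_\varepsilon\ne0$, such that the following statements hold.*

*(a) For $s$ in an open neighbourhood $\mathcal N_\varepsilon$ of $0$, problem (1) has steady classical solutions*
$$(\eta_s,\Phi_s)=u^\star+w(s)(x,y,\lambda(s)z).$$
*The pair $w(s)$ is even and $2\pi$-periodic in its last argument $\theta$. The function $\eta_s$ is even in $x$, $\Phi_s$ is odd in $x$, and $\eta_s,\nabla\Phi_s\to0$ uniformly as $|x|\to\infty$. The family is analytic in $s$, and*
$$w(s)=s\,w_\varepsilon\cos\theta+O(s^2),\qquad \lambda(s)=\varepsilon k_\varepsilon+O(s^2).$$
*Here $w(s)$ is measured in the space $\mathcal Y^3$ of Section 6, which controls the surface in $H^4$.*

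*(b) For each sufficiently small $\sigma>0$, the linearisation of (1) at $u^\star$ has a nonzero solution $e^{\sigma t}\cos(\lambda^\sigma z)\,w^\sigma(x,y)$, with $w^\sigma$ in every Sobolev space $H^j$. Moreover $\lambda^\sigma\to\varepsilon k_\varepsilon$ as $\sigma\to0$, and every sufficiently large number is a $z$-period of one of these solutions.*

### 1.2. Previous work and what is new

Theorem 1 is due to Groves, Sun and Wahlén [8, Theorems 1.2 and 1.4], apart from minor additions such as analyticity in $s$. Theirs is the only proof we know of. It follows the strategy of Groves, Haragus and Sun [7] for strong surface tension, which was later applied to periodic waves in [9].

That proof treats $z$ as time, transforms away nonlinear boundary conditions, and applies an infinite-dimensional Lyapunov centre theorem and Godey's instability criterion [6]. Most of the work lies in the spectral hypotheses. They require an explicit third-order expansion of a resolvent problem, followed by estimates for its derivative with respect to the spectral parameter.

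The contribution of this paper is a simpler proof, which uses no lemma of [7, 8]. It rests on three observations.

1. The second variation on the mode $\cos\lambda z$ is exactly $H+\lambda^2M$, with $M>0$. The critical wave number is therefore given by $-\lambda^2=\inf H/M$. Transversality and non-resonance follow from positivity, and no remainder has to be differentiated with respect to $\lambda$.
2. The local interaction terms in the reduced Hessian form the second derivative of a single functional $-\gamma\int|\zeta|^4$. The equation for $u^\star$ forces $\gamma=A_5/8$. So neither the cubic interactions nor the second-order terms of $u^\star$ need to be computed.
3. In weak form the boundary conditions are natural, and the zero Fourier mode needs no solvability condition. Since the Lagrangian is quadratic in $\nabla\Phi$, the nonlinear problem can be solved with horizontal regularity alone.

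Several ingredients are borrowed. The variational principle is Luke's [12]. The splitting of frequencies near $\pm\mu_0$ is used in [8] and, variationally, in [2]. The use of a monotone self-adjoint family, and the implicit function argument for (b), follow Rousset and Tzvetkov [14, 15], who rely for strong surface tension on Mielke's analysis of the Hessian [13]. The final step for (a) is the Crandall–Rabinowitz argument [3], which is applied to Schrödinger line solitons in [1].

Apart from Theorem A and textbook functional analysis, we use only the spectra of two Pöschl–Teller operators, stated below.

**Conventions.** Quadratic forms and their symmetric bilinear forms share a letter. We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_1$ for the $H^1(\mathbb R)$ norm. Throughout, $\varepsilon$ is small. In Sections 2–5, constants are independent of $\varepsilon$ and of $k\in[0,2k_0]$.

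## 2. The limiting quadratic form

The following facts are classical [5].

- The operator $1-\partial^2-6\operatorname{sech}^2$ has spectrum $\{-3,0\}\cup[1,\infty)$. The eigenvalues $-3$ and $0$ are simple, with eigenfunctions $\operatorname{sech}^2$ and $\operatorname{sech}'$.
- The operator $1-\partial^2-2\operatorname{sech}^2$ has spectrum $\{0\}\cup[1,\infty)$. Its kernel is spanned by $\operatorname{sech}$.

Put $\chi=\operatorname{sech}^2(X/\sqrt{A_1})$. Since $A_5\zeta^{\star2}=2\chi$, we obtain $T_0(\chi)<0$ and
$$
\zeta_1\perp\chi\ \Longrightarrow\ 
\begin{cases}T_0(\zeta)\ge0,\\ T_0(\zeta)\ge\|\zeta\|^2&\text{if also $\zeta_1$ is even and $\zeta_2$ is odd.}\end{cases}\tag{4}
$$

Set $N_0=0$, and for $k>0$ define
$$
N_k(f)=\frac{A_4^2}{\kappa}\int\frac{k^2|\hat f(\xi)|^2}{\kappa\xi^2+k^2}\,d\xi,\qquad
T_k(\zeta)=T_0(\zeta)+A_2k^2\|\zeta\|^2+8N_k(\zeta^\star\zeta_1).
$$
Add $k^2$ times the denominator in (3) to the numerator, and minimise over $\psi$ using
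$$\min_{\hat\psi\in\mathbb C}\big(\kappa|i\xi\hat\psi+\hat f|^2+k^2|\hat\psi|^2\big)=\frac{\kappa k^2|\hat f|^2}{\kappa\xi^2+k^2}.$$
The result is $T_k(\zeta)$. By dominated convergence $T_k(\chi)\to T_0(\chi)<0$ as $k\to0$. Hence the infimum (3) is negative, and
$$T_k\ge0\iff k\ge k_0.\tag{5}$$
Directly from the definition,
$$
T_k(\zeta)\ge A_1\|\zeta'\|^2-C\|\zeta\|^2,\qquad T_k(\zeta)-T_{k'}(\zeta)\ge A_2(k^2-k'^2)\|\zeta\|^2\quad(k\ge k'\ge0).\tag{6}
$$

## 3. The variational structure

### 3.1. The Lagrangian and its Hessian

Let
$$
\mathcal L=\frac\alpha2\eta^2+\beta\big(\sqrt{1+|\nabla'\eta|^2}-1\big)+\frac{1+\eta}2\Big|\nabla'\Phi-\frac{y\Phi_y\nabla'\eta}{1+\eta}\Big|^2+\frac{\Phi_y^2}{2(1+\eta)}-\eta\Phi_x+y\eta_x\Phi_y .
$$
Problem (1) is equivalent to
$$
\int d\mathcal L(u)\tilde u\;dx\,dy\,dz+\int(\Phi_t\tilde\eta-\eta_t\tilde\Phi)\big|_{y=1}\,dx\,dz=0\tag{7}
$$
for all smooth $\tilde u=(\tilde\eta,\tilde\Phi)$ with bounded support.

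To see this, note that the terms of $\mathcal L$ containing $\Phi$ are the flattened form of $\frac12|\nabla\phi|^2-\phi_x$, up to the null Lagrangian $\Phi_x$. In terms of the Eulerian variation $\dot\phi=\tilde\Phi-y\phi_Y\tilde\eta$, the left side of (7) is therefore
$$\int_{\rm fluid}\nabla(\phi-x)\cdot\nabla\dot\phi+\int\big(\mathcal E\tilde\eta-\eta_t\dot\phi\big)\big|_{Y=1+\eta}\,dx\,dz,$$
where $\mathcal E$ is the left side of the last equation in (1). Green's formula gives the equivalence.

**From now on all integrals in $x$ are taken with respect to $\varepsilon\,dx$**, and Fourier transforms are normalised to be unitary. Thus $\zeta(\varepsilon x)$ and $\zeta(X)$ have the same $L^2$ norm. Let $\Sigma=\mathbb R\times(0,1)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Sigma)$.

We use two real Hilbert spaces of pairs $w=(h(x),\varphi(x,y))$:
$$V=H^1(\mathbb R)\times H^1(\Sigma),\qquad E=\{w:Jw\in L^2(\Sigma)^4\}.$$
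The norm of $E$ is $\|Jw\|$, and there $\varphi$ is taken modulo constants. Cutting off low frequencies shows that $V$ is dense in $E$, and hence so are test functions. We call $w$ *symmetric* if $h$ is even and $\varphi$ is odd in $x$, and *antisymmetric* if the parities are reversed.

For $z$-independent $u$, write $\mathcal L=\ell(y,p)$ with $p=Ju$. Primes on $\ell$ denote derivatives in $p$. Since $\mathcal L$ is even in the pair $(\eta_z,\Phi_z)$, the second variation at $u^\star$ is $\int\big(H(w)+M(w_z)\big)dz$, where
$$
H(w)=\langle\ell''(y,p^\star)Jw,Jw\rangle,\qquad
M(w)=\int_\Sigma\Big[\frac{\beta h^2}{\sqrt{1+\eta_x^{\star2}}}+(1+\eta^\star)\Big(\varphi-\frac{y\Phi^\star_yh}{1+\eta^\star}\Big)^2\Big].
$$
Both forms are invariant under the reflection $(h,\varphi)(x)\mapsto(h,-\varphi)(-x)$. By (2),
$$M(w)=(1+O(\varepsilon))M_0(w),\qquad M_0(w)=\beta\|h\|^2+\|\varphi\|^2.\tag{8}$$

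Taylor expansion gives
$$\ell'(y,p)=\mathsf Sp+\varepsilon^2(p_1,0,0,0)+B(p,p)+\Gamma(p,p,p)+O(|p|^4).\tag{9}$$
The linear, bilinear and trilinear maps $\mathsf S,B,\Gamma$ depend on $y$ but not on $\varepsilon$. The forms $B(\cdot,\cdot)\cdot(\cdot)$ and $\Gamma(\cdot,\cdot,\cdot)\cdot(\cdot)$ are symmetric in all their arguments. We never need a formula for $\Gamma$. The cubic part of $\ell$ gives
$$B(p,p)=\nabla_p\big(\tfrac12p_1(p_3^2-p_4^2)-yp_2p_3p_4\big).\tag{10}$$
The matrix $W=\ell''(y,p^\star)-\mathsf S$ satisfies $\|W\|_\infty\le C\varepsilon$ and
$$Wp=\varepsilon^2(p_1,0,0,0)+2B(p^\star,p)+3\Gamma(p^\star,p^\star,p)+O(\varepsilon^3|p|).\tag{11}$$

### 3.2. The Hessian at the flat state

Put $E_0=E$, and $E_\lambda=V$ for $\lambda>0$. On $E_\lambda$ define
$$S_\lambda(w)=\langle\mathsf SJw,Jw\rangle+\lambda^2M_0(w).$$
We use the notation
$$q^2=\mu^2+\lambda^2,\qquad G(y)=\frac{\cosh qy}{q\sinh q},\qquad|\varphi|_q^2=\int_0^1\big(|\varphi_y|^2+q^2|\varphi|^2\big)dy.$$
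The function $G$ represents evaluation at $y=1$ in the inner product of $|\cdot|_q$. By Plancherel's theorem $S_\lambda(w)=\int\mathfrak s_{\mu,\lambda}(\hat w(\mu))\,d\mu$, where
$$
\begin{aligned}
\mathfrak s_{\mu,\lambda}(h,\varphi)&=(\alpha_0+\beta q^2)|h|^2+2\operatorname{Re}\big(i\mu h\overline{\varphi(1)}\big)+|\varphi|_q^2\\
&=g(\mu,\lambda)|h|^2+|\varphi+i\mu hG|_q^2
\end{aligned}\tag{12}
$$
and
$$g(\mu,\lambda)=\alpha_0+\beta q^2-\mu^2\frac{\coth q}q=g(q)+\lambda^2\frac{\coth q}q .\tag{13}$$
The first expression in (13) shows that $g(\mu,\lambda)\ge g(\mu)$.

Let $I=\{\mu:||\mu|-\mu_0|\le\mu_0/4\}$, and note that $(I+I)\cap I=\emptyset$. Write $D=-i\partial_x$ and $h_I=1_I(D)h$. We have $g(\mu)+1_I(\mu)\ge c(1+\mu^2)$, and $|\mu G|_q^2=\mu\coth\mu$ when $\lambda=0$. So (12) gives the first of the inequalities
$$S_0(w)+\|h_I\|^2\ge c\|Jw\|^2,\qquad H(w)+\|h_I\|^2\ge c\|Jw\|^2.\tag{14}$$
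The second follows because $\|W\|_\infty\le C\varepsilon$.

In particular, $S_\lambda$ is coercive on $E'_\lambda=\{w\in E_\lambda:h_I=0\}$. For $f\in L^2(\Sigma)^4$ define
$$R_\lambda(f)=\max_{r\in E'_\lambda}\big(2\langle f,Jr\rangle-S_\lambda(r)\big).$$
This is a quadratic form with $0\le R_\lambda(f)\le C\|f\|^2$. The maximiser $r_f$ is characterised by $S_\lambda(r_f,r)=\langle f,Jr\rangle$ for all $r\in E_\lambda'$, and $R_\lambda(\tilde f,f)=\langle\tilde f,Jr_f\rangle$.

## 4. Reduction of the Hessian

In this section $\lambda=\varepsilon k$ with $0\le k\le2k_0$. Let $Z$ be the space of $\zeta\in L^2(\mathbb R;\mathbb C)$ with Fourier support in $|\xi|\le\mu_0/(4\varepsilon)$, and let $P$ be the orthogonal projection onto $Z$. The next lemma contains the only computation of an interaction coefficient.

**Lemma 2.** *There are constants $c_0,c_2$, depending only on $\mu_0$, such that for $\omega,\zeta\in Z$,*
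$$R_\lambda\big(B(p_\omega,p_\zeta)\big)=c_0\|\operatorname{Re}(\bar\omega\zeta)\|^2+c_2\|\omega\zeta\|^2-N_k\big(\operatorname{Re}(\bar\omega\zeta)\big)+O\big(\varepsilon\|\omega\|_1^2\|\zeta\|_1^2\big).$$

*Proof.* Put $\mathbf b_0=\frac12B(\mathbf e,\bar{\mathbf e})$ and $\mathbf b_2=\frac12B(\mathbf e,\mathbf e)$. Then
$$f:=B(p_\omega,p_\zeta)=\operatorname{Re}(\bar\omega\zeta)(\varepsilon x)\,\mathbf b_0+\operatorname{Re}\big((\omega\zeta)(\varepsilon x)e^{2i\mu_0x}\mathbf b_2\big).$$
The two terms have Fourier support within distance $\mu_0/2$ of $0$ and of $\pm2\mu_0$, respectively. These sets are disjoint from each other and from $I$. Maximising at each frequency gives $R_\lambda(f)=\int_{\mathbb R\setminus I}\rho_{\mu,\lambda}(\hat f(\mu))\,d\mu$, where
$$\rho_{\mu,\lambda}(\mathbf b)=\max_{(h,\varphi)\in\mathbb C\times H^1(0,1)}\Big(2\operatorname{Re}\int_0^1\bar{\mathbf b}\cdot(h,i\mu h,i\mu\varphi,\varphi_y)\,dy-\mathfrak s_{\mu,\lambda}(h,\varphi)\Big).$$

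For $|\mu-2\mu_0|\le\mu_0/2$, the form $\mathfrak s_{\mu,\lambda}$ is uniformly coercive and polynomial in $(\mu,\lambda)$. Hence $\rho_{\mu,\lambda}(\mathbf b_2)$ equals a constant plus $O(|\mu-2\mu_0|+\lambda)$. Together with the conjugate frequencies, this produces the term $c_2\|\omega\zeta\|^2$.

For the low frequencies, (10) gives $\mathbf b_0=(a,0,b(y),0)$ with
$$a=\frac{\mu_0^2}{4\sinh^2\mu_0},\qquad b(y)=\frac{\mu_0\,(y\cosh\mu_0y)_y}{2\sinh\mu_0}.$$
Let $b^{(n)}$ be the coefficients of $b$ in the orthonormal cosine basis of $L^2(0,1)$. Then $b^{(0)}=\frac12\mu_0\coth\mu_0$, so that $b^{(0)}+a/\alpha_0=A_4$. Taking $h$ and $\varphi+i\mu hG$ as independent variables in (12), we find
$$\rho_{\mu,\lambda}(\mathbf b_0)=\frac{\big(a+\mu^2\int_0^1bG\,dy\big)^2}{g(\mu,\lambda)}+\mu^2\sum_{n\ge0}\frac{(b^{(n)})^2}{q^2+n^2\pi^2}.$$

Put $d=\mu^2/q^2\in[0,1]$. For $|\mu|\le\mu_0/2$ we have $q^2G=1+O(q^2)$ and $c\le g(\mu,\lambda)=\alpha_0-d+O(q^2)$. Up to an error $O(q^2)$, the last display therefore equals
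$$
\frac{(a+db^{(0)})^2}{\alpha_0-d}+d\,(b^{(0)})^2
=\frac{a^2}{\alpha_0}+\frac{\alpha_0d}{\alpha_0-d}A_4^2
=\frac{a^2}{\alpha_0}+\frac{A_4^2}\kappa-\frac{A_4^2}\kappa\,\frac{\lambda^2}{\kappa\mu^2+\lambda^2}.
$$
Setting $\mu=\varepsilon\xi$ gives the other two terms in the statement. In the scaled frequency $\xi$, every error in a symbol is $O(\varepsilon(1+\xi^2))$. The remainder estimate follows because $H^1(\mathbb R)$ is an algebra. ∎

On the positive half of $I$, the function
$$\nu(\mu)=\big(A_1(\mu-\mu_0)^2/g(\mu)\big)^{1/2}$$
is smooth and positive, with $\nu(\mu_0)=1$. Define the *envelope* of $w=(h,\varphi)\in E$ to be the unique $\zeta\in Z$ such that
$$h_I=\operatorname{Re}\,\nu(D)\big(\zeta(\varepsilon x)e^{i\mu_0x}\big).\tag{15}$$
The factor $\nu$ makes the dispersive term exactly quadratic in frequency. The norms $\|h_I\|$ and $\|\zeta\|$ are uniformly comparable. If $h$ is even, then $\zeta_1$ is even and $\zeta_2$ is odd. If $h$ is odd, then $\zeta_1$ is odd.

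**Proposition 3.** *For $\zeta\in Z$,*
$$\min\big\{H(w)+\lambda^2M_0(w):\ w\in E_\lambda\text{ has envelope }\zeta\big\}=\tfrac12\varepsilon^2\big(T_k(\zeta)+O(\varepsilon\|\zeta\|_1^2)\big).$$

*Proof.* By homogeneity it suffices to prove the formula with error $O(\varepsilon^3)$ for $\zeta$ in a bounded subset of $H^1$.

**Step 1: wave packets.** Let $h$ be the right side of (15), and define $v\in V$ by $\hat v=(\hat h,-i\mu G\hat h)$. By (12),
$$S_\lambda(v,\tilde w)=\langle g(D,\lambda)h,\tilde h\rangle\qquad\text{for }\tilde w=(\tilde h,\tilde\varphi)\in E_\lambda.\tag{16}$$
The elements with envelope $\zeta$ are those of the form $v+r$ with $r\in E'_\lambda$, and (16) gives $S_\lambda(v,r)=0$.

By (13) and $g'(\mu_0)=0$, on the positive half of $I$ we have
$$g(\mu,\lambda)=g(\mu)+\lambda^2\big(A_2+O(|\mu-\mu_0|+\lambda^2)\big).$$
With our choice of $\nu$, this gives
$$S_\lambda(v)+\varepsilon^2\|h\|^2=\tfrac12\varepsilon^2\big(A_1\|\zeta'\|^2+(1+A_2k^2)\|\zeta\|^2\big)+O(\varepsilon^3).\tag{17}$$

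Put $p=Jv$. It is the real part of a Fourier multiplier applied to $\zeta(\varepsilon x)e^{i\mu_0x}$, with symbol $\mathbf e(y)+O(|\mu-\mu_0|+\lambda^2)$ uniformly in $y$. Hence
$$\|p\|_\infty\le C\|\hat\zeta\|_{L^1}\le C,\qquad\|p-p_\zeta\|\le C\varepsilon.$$
Now put $\omega=P\zeta^\star$. This function is real, is bounded in $H^2$, and satisfies $\|\omega-\zeta^\star\|_1\le C\varepsilon$. By (2),
$$\|\varepsilon^{-1}p^\star\|_\infty\le C,\qquad\|\varepsilon^{-1}p^\star-p_\omega\|\le C\varepsilon.$$
All of $p$, $p_\zeta$, $\varepsilon^{-1}p^\star$ and $p_\omega$ are bounded in $L^2\cap L^\infty$. In products of these functions we may therefore replace $p$ by $p_\zeta$, and $\varepsilon^{-1}p^\star$ by $p_\omega$, at a cost $O(\varepsilon)$ in $L^2$. We do so below without comment.

**Step 2: the equation for $u^\star$.** Let $f^\star=\ell'(y,p^\star)-\mathsf Sp^\star$. By (9), $f^\star=\varepsilon^2B(p_\omega,p_\omega)+O(\varepsilon^3)$ in $L^2$. By (7) and density,
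$$S_0(u^\star,\tilde w)+\langle f^\star,J\tilde w\rangle=0\qquad(\tilde w\in E).\tag{18}$$
Decompose $u^\star=v^\star+r^\star$ as in Step 1, with $\lambda=0$. Testing (18) on $E_0'$ shows that $r^\star=-r_{f^\star}$. The function $B(p,p)$ has Fourier support in $I+I$, so it is orthogonal to $Jv^\star$. Consequently
$$\langle B(p,p),p^\star\rangle=-R_0\big(B(p,p),f^\star\big)=-\varepsilon^2R_0\big(B(p_\zeta,p_\zeta),B(p_\omega,p_\omega)\big)+O(\varepsilon^3).\tag{19}$$

**Step 3: minimising over $r$.** We have
$$(H+\lambda^2M_0)(v+r)=S_\lambda(v)+\langle Wp,p\rangle+\big[2\langle Wp,Jr\rangle+S_\lambda(r)+\langle WJr,Jr\rangle\big].$$
By (14), the last two terms sum to $(1+O(\varepsilon))S_\lambda(r)$. By (11), $Wp=2\varepsilon B(p_\omega,p_\zeta)+O(\varepsilon^2)$ in $L^2$. The minimum of the square bracket is therefore
$$-(1+O(\varepsilon))R_\lambda(Wp)=-4\varepsilon^2R_\lambda\big(B(p_\omega,p_\zeta)\big)+O(\varepsilon^3).$$
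By (11) and the symmetry of $B$,
$$\langle Wp,p\rangle=\varepsilon^2\|h\|^2+2\langle B(p,p),p^\star\rangle+3\varepsilon^2\langle\Gamma(p_\omega,p_\omega,p_\zeta),p_\zeta\rangle+O(\varepsilon^3).$$

To collect these terms, consider the real homogeneous quartic polynomial on $Z$ given by
$$Q(\zeta)=\tfrac14\langle\Gamma(p_\zeta,p_\zeta,p_\zeta),p_\zeta\rangle-\tfrac12R_0\big(B(p_\zeta,p_\zeta)\big).$$
Its second derivative is
$$Q''(\omega)(\zeta,\zeta)=3\langle\Gamma(p_\omega,p_\omega,p_\zeta),p_\zeta\rangle-2R_0\big(B(p_\zeta,p_\zeta),B(p_\omega,p_\omega)\big)-4R_0\big(B(p_\omega,p_\zeta)\big).$$
Use (17) and (19), and compare $R_\lambda$ with $R_0$ by Lemma 2. The required minimum is then
$$\tfrac12\varepsilon^2\Big(A_1\|\zeta'\|^2+(1+A_2k^2)\|\zeta\|^2+2Q''(\omega)(\zeta,\zeta)+8N_k(\zeta^\star\zeta_1)+O(\varepsilon)\Big).\tag{20}$$

**Step 4: the form of $Q$.** In the first term of $Q$, the contributions containing $e^{\pm2i\mu_0x}$ or $e^{\pm4i\mu_0x}$ integrate to zero, because their coefficients have Fourier support in $[-\mu_0,\mu_0]$. What remains is a constant multiple of $\int|\zeta|^4$. Lemma 2, with $k=0$ and equal arguments, handles the second term. So there is a constant $\gamma$, independent of $\varepsilon$, such that
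$$Q(\zeta)=-\gamma\int|\zeta|^4\,dX+O(\varepsilon\|\zeta\|_1^4)\qquad\text{for all }\zeta\in Z.\tag{21}$$
The remainder is itself a homogeneous quartic polynomial. By polarisation, its symmetric four-linear form has norm $O(\varepsilon)$ with respect to $\|\cdot\|_1$. We may thus differentiate (21) twice and obtain
$$2Q''(\omega)(\zeta,\zeta)=-8\gamma\int\zeta^{\star2}(3\zeta_1^2+\zeta_2^2)\,dX+O(\varepsilon).$$
In view of (20), it remains to show that $8\gamma=A_5$.

**Step 5: the value of $\gamma$.** Take $\zeta=\omega$ and $\lambda=0$ in Step 1, and test (18) with the resulting $v$. By (9) and (16),
$$\langle\eta^\star,(g(D)+\varepsilon^2)h\rangle+\langle B(p^\star,p^\star),p\rangle+\varepsilon^3\langle\Gamma(p_\omega,p_\omega,p_\omega),p_\omega\rangle=O(\varepsilon^4).\tag{22}$$
The difference $\tilde p=p^\star-\varepsilon p$ satisfies $\|\tilde p\|\le C\varepsilon^2$. Also $\|(g(D)+\varepsilon^2)h\|\le C\varepsilon^2\|\omega\|_{H^2}$. Hence (17) shows that the first term of (22) is
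$$\tfrac12\varepsilon^3\big(A_1\|\omega'\|^2+\|\omega\|^2\big)+O(\varepsilon^4).$$
Since $\langle B(p,p),p\rangle=0$ by Fourier support, (19) shows that the second term is
$$2\varepsilon\langle B(p,p),p^\star\rangle+\langle B(\tilde p,\tilde p),p\rangle=-2\varepsilon^3R_0\big(B(p_\omega,p_\omega)\big)+O(\varepsilon^4).$$
Thus (22) reads $\frac12(A_1\|\omega'\|^2+\|\omega\|^2)+4Q(\omega)=O(\varepsilon)$. Letting $\varepsilon\to0$ and using (21), we get
$$A_1\|(\zeta^\star)'\|^2+\|\zeta^\star\|^2=8\gamma\int\zeta^{\star4}\,dX.$$
On the other hand, $\zeta^\star-A_1(\zeta^\star)''=A_5\zeta^{\star3}$. Multiplying by $\zeta^\star$ and integrating gives $8\gamma=A_5$. ∎

## 5. The critical wave number

We call a bounded symmetric form on a Hilbert space *invertible* if its associated self-adjoint operator is invertible. Its kernel and range are those of that operator.

**Proposition 4.** *We have*
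$$\inf_{0\ne w\in V}\frac{H(w)}{M(w)}=-\lambda_\varepsilon^2,\qquad\lambda_\varepsilon=\varepsilon k_\varepsilon,\qquad k_\varepsilon=k_0+O(\varepsilon).$$
*Moreover:*

*(i) The form $H+\lambda_\varepsilon^2M$ on $V$ has kernel $\mathbb Rw_\varepsilon$ and range $w_\varepsilon^\perp$, where $w_\varepsilon=(h_\varepsilon,\varphi_\varepsilon)$ is symmetric and $h_\varepsilon\neq0$.*

*(ii) The form $H$ is invertible on the symmetric subspace $E_{\rm sym}$ of $E$.*

*Proof.* **The infimum.** By Proposition 3 and the first inequality in (6), every $w\in E_{\varepsilon k}$ with envelope $\zeta$ satisfies
$$2\varepsilon^{-2}(H+\varepsilon^2k^2M_0)(w)\ge(1-C\varepsilon)T_k(\zeta)-C\varepsilon\|\zeta\|^2.\tag{23}$$
Let $K$ be a large constant. For $k=k_0+K\varepsilon$, (5) and (6) give $T_k(\zeta)\ge2A_2k_0K\varepsilon\|\zeta\|^2$. Hence $H+\varepsilon^2k^2M_0\ge0$.

Now take $k=k_0-K\varepsilon$. By (5) there is $\zeta\in H^1$ with $\|\zeta\|=1$ and $T_{k_0-\varepsilon}(\zeta)<0$. By (6), $\|\zeta\|_1\le C$, and so $\|\zeta-P\zeta\|\le C\varepsilon$. The projection $P$ does not increase $\|\zeta'\|$, and the other terms of $T_k$ are bounded on $L^2$. Therefore
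$$T_k(P\zeta)\le T_k(\zeta)+C\varepsilon\le-A_2k_0(K-1)\varepsilon+C\varepsilon.$$
For large $K$, Proposition 3 shows that $H+\varepsilon^2k^2M_0$ takes a negative value.

It follows that $\inf H/M_0=-\varepsilon^2(k_0+O(\varepsilon))^2$. By (8), the same holds for $\inf H/M$.

**Coercivity on a hyperplane.** Let $\Lambda(w)=\int\zeta_1\chi\,dX$, where $\zeta$ is the envelope of $w$. This is a nonzero bounded functional on $E$, and it vanishes on antisymmetric elements.

Apply (23) with $k=0$ and with $k=k_0/2$, and use (4) and (6). When $\Lambda(w)=0$ we obtain
$$H(w)\ge c\varepsilon^2\|h_I\|^2\quad(w\in E_{\rm sym}),\qquad(H+\tfrac14\varepsilon^2k_0^2M_0)(w)\ge c\varepsilon^2\|h_I\|^2\quad(w\in V).$$
By (14), both left sides are then at least $c\varepsilon^2\|Jw\|^2$. Also $\lambda_\varepsilon^2M\ge\frac12\varepsilon^2k_0^2M_0$. Thus $H$ is coercive on $E_{\rm sym}\cap\ker\Lambda$, and $H+\lambda_\varepsilon^2M$ is coercive on $V\cap\ker\Lambda$.

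**Conclusion.** Suppose a bounded symmetric form $\mathfrak a$ is coercive on the hyperplane $\ker\Lambda$. The Lax–Milgram lemma gives a vector $w_{\mathfrak a}$ with $\Lambda(w_{\mathfrak a})=1$ that is $\mathfrak a$-orthogonal to $\ker\Lambda$. Then
$$\mathfrak a(tw_{\mathfrak a}+r)=t^2\mathfrak a(w_{\mathfrak a})+\mathfrak a(r)\qquad(t\in\mathbb R,\ r\in\ker\Lambda).$$
So $\mathfrak a$ is coercive if $\mathfrak a(w_{\mathfrak a})>0$, and invertible if $\mathfrak a(w_{\mathfrak a})\ne0$. If $\mathfrak a(w_{\mathfrak a})=0$, it has kernel $\mathbb Rw_{\mathfrak a}$ and range $w_{\mathfrak a}^\perp$.

By the definition of $\lambda_\varepsilon$, the form $\mathfrak a=H+\lambda_\varepsilon^2M$ on $V$ is nonnegative but not coercive. Hence $\mathfrak a(w_{\mathfrak a})=0$, and we set $w_\varepsilon=w_{\mathfrak a}$. The kernel is one-dimensional and invariant under the reflection, so $w_\varepsilon$ is symmetric or antisymmetric. Since $\Lambda(w_\varepsilon)=1$, it is symmetric and $h_\varepsilon\ne0$. This proves (i).

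The form $\mathfrak a=H$ on $E_{\rm sym}$ takes the negative value $H(w_\varepsilon)=-\lambda_\varepsilon^2M(w_\varepsilon)$. Hence $\mathfrak a(w_{\mathfrak a})<0$, which proves (ii). ∎

## 6. Proof of Theorem 1

We now fix $\varepsilon$, and constants may depend on it.

### 6.1. The nonlinear map

Put $\theta=\lambda z\in\mathbb T=\mathbb R/2\pi\mathbb Z$. For $w=(h(x,\theta),\varphi(x,y,\theta))$, write $\mathbf Jw=(Jw,h_\theta,\varphi_\theta)$. Define the Hilbert spaces
$$\mathcal H^j=H^j\big(\mathbb R\times\mathbb T;L^2(0,1)\big),\qquad\mathcal Y^j=\{w:\mathbf Jw\in(\mathcal H^j)^6\},$$
where $\varphi$ is again taken modulo constants. Let $(\cdot,\cdot)$ be the inner product of $\mathcal Y^0$. Let $\mathcal Y^j_{\rm sym}$ consist of the elements that are symmetric in $x$ and even in $\theta$.

For $f\in(\mathcal H^0)^6$, define $\Pi f\in\mathcal Y^0$ by $(\Pi f,\tilde w)=\int f\cdot\mathbf J\tilde w$ for all $\tilde w\in\mathcal Y^0$. The map $\Pi$ commutes with translations in $(x,\theta)$, so it is bounded from $(\mathcal H^j)^6$ to $\mathcal Y^j$ for each $j$.

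Write $\mathcal L=\mathcal L_\lambda(y,\mathbf Ju)$, using $\partial_z=\lambda\partial_\theta$, and set
$$F(w,\lambda)=\Pi\,\mathcal L'_\lambda(y,\mathbf Ju^\star+\mathbf Jw).$$
Here the three components of $\mathcal L_\lambda'$ that multiply $\tilde h,\tilde h_x,\tilde h_\theta$ are first averaged in $y$, which does not change the pairing. By (7), a zero of $F$ gives a steady weak solution $u^\star+w$. By (18), $F(0,\lambda)=0$.

The map $F:\mathcal Y^3\times\mathbb R\to\mathcal Y^3$ is analytic near $(0,\lambda_\varepsilon)$. Indeed, $\mathcal L'_\lambda$ vanishes at the origin and is a polynomial of degree at most two in $(\Phi_x,\Phi_y,\Phi_\theta)$. Degree two occurs only in the averaged components. The coefficients are polynomials in
$$y,\quad\lambda,\quad\eta,\quad\eta_x,\quad\eta_\theta,\quad(1+\eta)^{-1},\quad(1+\eta_x^2+\lambda^2\eta_\theta^2)^{-1/2}.$$
The last two expressions depend analytically on $(\eta,\lambda)\in H^4\times\mathbb R$ near $(\eta^\star,\lambda_\varepsilon)$, with values in the Banach algebra $\mathbb R\oplus H^3(\mathbb R\times\mathbb T)$. Finally, the usual Sobolev product estimate shows that multiplication $H^3\times\mathcal H^3\to\mathcal H^3$ is bounded, and that so is the map $(f_1,f_2)\mapsto\int_0^1f_1f_2\,dy$ from $\mathcal H^3\times\mathcal H^3$ to $H^3$.

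The reflection invariances of $\mathcal L$ imply that $F(\cdot,\lambda)$ preserves $\mathcal Y^3_{\rm sym}$.

### 6.2. The linearisation

Let $L=d_wF(0,\lambda_\varepsilon)$. Then $L=\Pi\mathsf A\mathbf J$, where the matrix $\mathsf A(x,y)=\mathcal L''_{\lambda_\varepsilon}(y,\mathbf Ju^\star)$ and its derivatives are bounded. So $L$ extends to a bounded self-adjoint operator on $\mathcal Y^0$, with
$$(Lw,w)=\int_{\mathbb T}\big(H(w)+\lambda_\varepsilon^2M(w_\theta)\big)\,d\theta.\tag{24}$$

Expand $w\in\mathcal Y^0_{\rm sym}$ as $\sum_{n\ge0}w_n\cos n\theta$. Its squared norm is comparable to $\sum_n(\|Jw_n\|^2+n^2\|w_n\|^2)$, with the last term omitted for $n=0$. The operator $L$ acts on the $n$th mode through the form $H+n^2\lambda_\varepsilon^2M$.

- For $n=0$, this form is invertible by Proposition 4(ii).
- For $n=1$, it is described by Proposition 4(i).
- For $n\ge2$, it is at least $\frac34n^2\lambda_\varepsilon^2M$, because $H+\lambda_\varepsilon^2M\ge0$. By (8) and (14), it is then coercive uniformly in $n$.

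Hence, on $\mathcal Y^0_{\rm sym}$, the kernel of $L$ is spanned by $w^\circ=w_\varepsilon\cos\theta$, and its range is $(w^\circ)^\perp$.

To pass to $\mathcal Y^3$, note that (8), (14) and (24) give
$$\|w\|_{\mathcal Y^0}\le C\big(\|Lw\|_{\mathcal Y^0}+\|h\|_{L^2}\big)\qquad(w\in\mathcal Y^0).\tag{25}$$
Suppose that $w\in\mathcal Y^j$ and $Lw\in\mathcal Y^{j+1}$. Apply (25) to $\delta\partial w$, where $\partial$ is a derivative of order $j$ in $(x,\theta)$ and $\delta$ is a difference quotient in $x$ or $\theta$. Both $\|\delta\partial h\|_{L^2}$ and the $\mathcal Y^0$ norm of the commutator $\Pi[\delta\partial,\mathsf A]\mathbf Jw$ are at most $C\|w\|_{\mathcal Y^j}$. Hence $w\in\mathcal Y^{j+1}$.

By induction, $w^\circ\in\mathcal Y^3_{\rm sym}$, and $L$ is an automorphism of
$$\mathcal X=\{r\in\mathcal Y^3_{\rm sym}:(r,w^\circ)=0\}.$$

### 6.3. Proof of (a)

Since $F(0,\lambda)=0$, the map
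$$(s,r,\lambda)\mapsto s^{-1}F\big(s(w^\circ+r),\lambda\big),\qquad r\in\mathcal X,$$
extends analytically across $s=0$. It vanishes at $(0,0,\lambda_\varepsilon)$. Its derivative there with respect to $(r,\lambda)$ is an isomorphism from $\mathcal X\times\mathbb R$ to $\mathcal Y^3_{\rm sym}$, because $L$ is an automorphism of $\mathcal X$ and
$$\big(\partial_\lambda d_wF(0,\lambda_\varepsilon)w^\circ,w^\circ\big)=2\pi\lambda_\varepsilon M(w_\varepsilon)>0.$$
The implicit function theorem gives a locally unique analytic curve of zeros $(r(s),\lambda(s))$ through $(0,\lambda_\varepsilon)$. Put $w(s)=s(w^\circ+r(s))$. Then $F(w(s),\lambda(s))=0$ and $w(s)=sw_\varepsilon\cos\theta+O(s^2)$.

The shift $\theta\mapsto\theta+\pi$ commutes with $F$, preserves $\mathcal X$, and sends $w^\circ$ to $-w^\circ$. Uniqueness therefore gives $\lambda(-s)=\lambda(s)$. Hence $\lambda(s)=\varepsilon k_\varepsilon+O(s^2)$.

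It remains to check that the solutions are classical. We have $\eta_s\in H^4(\mathbb R\times\mathbb T)$ and $\nabla\Phi_s\in(\mathcal H^3)^3$. In the flattened Laplace equation, the coefficient of $\Phi_{yy}$ is $(1+y^2|\nabla'\eta|^2)/(1+\eta)$, which is bounded away from zero. Solving for $\Phi_{yy}$ and differentiating in $y$ gives successively $\partial_y^j\nabla\Phi_s\in(\mathcal H^{3-j})^3$ for $j=1,2,3$. Thus $\nabla\Phi_s\in H^3(\Sigma\times\mathbb T)$.

By Sobolev embedding, $\eta_s$ and $\Phi_s$ are $C^2$ up to the boundary, and $\eta_s,\nabla\Phi_s\to0$ uniformly as $|x|\to\infty$. So (7) yields (1) pointwise. ∎

### 6.4. Proof of (b)

Define the bounded skew-symmetric form
$$\Omega(w,\tilde w)=\int_{\mathbb R}(\varphi\tilde h-h\tilde\varphi)\big|_{y=1}$$
on $V$. By (7), the function $e^{\sigma t}\cos(\lambda z)\,w$ solves the linearised problem weakly if and only if
$$(H+\lambda^2M+\sigma\Omega)(w,\cdot)=0\quad\text{in }V^*.\tag{26}$$

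We seek $w=w_\varepsilon+r$ with $r\in w_\varepsilon^\perp\subset V$. Equation (26) holds at $(r,\lambda,\sigma)=(0,\lambda_\varepsilon,0)$. Its derivative there in $(r,\lambda)$ is an isomorphism, by Proposition 4(i) and $M(w_\varepsilon)>0$. The implicit function theorem gives a continuous curve of solutions $(w^\sigma,\lambda^\sigma)$ for small real $\sigma$.

Since $\Omega$ is skew-symmetric and translation invariant, it does not affect the difference-quotient argument of Section 6.2. All $x$-derivatives of $w^\sigma$ therefore lie in $V$. The interior equation then gives the $y$-derivatives, as in Section 6.3.

Finally, testing (26) with $w^\sigma$ gives $(H+(\lambda^\sigma)^2M)(w^\sigma)=0$, so $\lambda^\sigma\le\lambda_\varepsilon$. Equality forces $w^\sigma=w_\varepsilon$, and hence $\sigma\Omega(w_\varepsilon,\cdot)=0$. For $\sigma\ne0$ this is impossible, because $h_\varepsilon\ne0$.

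By continuity, the numbers $\lambda^\sigma$ with $\sigma>0$ cover a nonempty open interval with right endpoint $\lambda_\varepsilon$. For every sufficiently large $T$, this interval contains $2\pi n/T$ for some integer $n$. The corresponding solution has period $T$ in $z$. ∎

## References

1. T. Akahori, Y. Bahri, S. Ibrahim and H. Kikuchi, *Pitchfork bifurcation at line solitons for nonlinear Schrödinger equations on the product space $\mathbb R\times\mathbb T$*, arXiv:2103.05887.
2. B. Buffoni, M. D. Groves and E. Wahlén, *A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension*, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1603.09189.
3. M. G. Crandall and P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971), 321–340.
4. F. Dias and G. Iooss, *Capillary-gravity solitary waves with damped oscillations*, Physica D 65 (1993), 399–423.
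5. P. G. Drazin, *Solitons*, London Math. Soc. Lecture Note Ser. 85, Cambridge University Press, 1983.
6. C. Godey, *A simple criterion for transverse linear instability of nonlinear waves*, C. R. Math. Acad. Sci. Paris 354 (2016), 175–179.
7. M. D. Groves, M. Haragus and S. M. Sun, *A dimension-breaking phenomenon in the theory of steady gravity-capillary water waves*, Phil. Trans. R. Soc. Lond. A 360 (2002), 2189–2243.
8. M. D. Groves, S. M. Sun and E. Wahlén, *A dimension-breaking phenomenon for water waves with weak surface tension*, Arch. Ration. Mech. Anal. 220 (2016), 747–807; arXiv:1411.2475. Theorem numbers refer to the arXiv version.
9. M. Haragus, T. Truong and E. Wahlén, *Transverse dynamics of two-dimensional traveling periodic gravity–capillary water waves*, arXiv:2203.14848.
10. G. Iooss and K. Kirchgässner, *Bifurcation d'ondes solitaires en présence d'une faible tension superficielle*, C. R. Acad. Sci. Paris Sér. I 311 (1990), 265–268.
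11. G. Iooss and M.-C. Pérouème, *Perturbed homoclinic solutions in reversible 1:1 resonance vector fields*, J. Differential Equations 102 (1993), 62–88.
12. J. C. Luke, *A variational principle for a fluid with a free surface*, J. Fluid Mech. 27 (1967), 395–397.
13. A. Mielke, *On the energetic stability of solitary water waves*, Phil. Trans. R. Soc. Lond. A 360 (2002), 2337–2358.
14. F. Rousset and N. Tzvetkov, *A simple criterion of transverse linear instability for solitary waves*, Math. Res. Lett. 17 (2010); arXiv:0910.3789.
15. F. Rousset and N. Tzvetkov, *Transverse instability of the line solitary water-waves*, Invent. Math. 184 (2011); arXiv:0906.2487.
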